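\documentclass[11pt]{elsart}
\usepackage{times}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Nonlinear Stiffness, Entropy, \\ and Attractor Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that, in natural units, the entropy of an analytic flow in $n$
dimensions is at most a constant times its mean speed to the power $1/(n+1)$,
and that this power is optimal for $n\geq3$. This turns the proposed thinness
of stiff chaos into a theorem, with a power law for the thickness. If only
finitely many derivatives of the vector field are controlled, stiff chaos can
be thick.
\end{abstract}
\end{frontmatter}

How thin must stiff chaos be? A differential equation is called stiff when
nearby solutions converge much faster than the solutions themselves vary
\cite{lambert}. Cartwright \cite{cartwright} carried this idea over to chaotic
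systems. He measured stiffness by the ratio $R_{nl}$ of the size of the most
negative local Lyapunov exponent to the curvature of the solution, and argued
that a stiff strange attractor has a fractal dimension only a little above an
integer. His definition remains in use \cite{zoto,scheffel}, alongside others
\cite{soderlind}, but I know of no general estimate of the dimension in terms
of the stiffness. I give one below. It holds for every analytic vector field in
any number of dimensions, and assumes neither hyperbolicity nor a division of
the variables into fast and slow. It rests on a sharp inequality between the
entropy of a flow and the mean speed of its trajectories.

The argument of Ref.~\cite{cartwright} starts from the Kaplan--Yorke dimension,
which for dissipative chaos in three dimensions is
\begin{equation}
D_{KY}=2+\frac{\lambda_1}{|\lambda_3|},
\label{ky}\end{equation}
and lets $|\lambda_3|$ grow. Expressions of this type are rigorous upper bounds
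for the dimension \cite{douady,ledrappier,hunt,kuznetsov}. The difficulty is
that $\lambda_1$ may grow as well: a trajectory that lingers near a saddle, or
follows a repelling slow manifold, moves slowly while its neighbours leave it
at the fast rate.

The quantity that we really need to control is the entropy. Take a compactly
supported ergodic probability measure of a smooth flow, with Lyapunov exponents
$\lambda_1\geq\dots\geq\lambda_n$, Kolmogorov--Sinai entropy $h$, and Hausdorff
dimension $D$. Ledrappier and Young \cite{ly} attach to the exponents partial
dimensions $0\leq d_i\leq1$ (here shared equally among equal exponents, and
taken to be one for zero exponents) such that
\begin{equation}
D\leq\sum_i d_i,\qquad h=\sum_{\lambda_i<0}|\lambda_i|\,d_i .
\end{equation}
When $\lambda_{m+1}<0$, I call $\Theta_m=d_{m+1}+\dots+d_n$ the
{\it thickness} of the chaos beyond its first $m$ directions. Thus
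\begin{equation}
D-m\leq\Theta_m\leq\frac{h}{|\lambda_{m+1}|}.
\label{thick}\end{equation}
For chaos in three dimensions $\Theta_2=h/|\lambda_3|$. A Sinai--Ruelle--Bowen
(SRB) measure on an attractor has $h=\lambda_1$, and its thickness is then the
fractional term in Eq.~(\ref{ky}).

We must ask, then, whether slow motion forces small entropy. Newhouse's
semicontinuity theorem \cite{newhouse} implies that it does in a family of
vector fields that is compact in $C^\infty$, but gives no rate. The closest
quantitative result that I know is that of Binyamini and Novikov \cite{bn}, who
built on work of Yomdin and of Burguet, Liao and Yang \cite{bly}: the entropy
of an analytic map hidden below the scale $\varepsilon$ is
$O(\ln|\ln\varepsilon|/|\ln\varepsilon|)$. Applied at a scale that is a power
of the speed, this gives only a logarithmic rate. Two examples show what more
we may hope for.

As a first example, take the equation
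\begin{equation}
\Bigl(1+\epsilon\frac{d}{dt}\Bigr)^{n-3}(y'''+y')+\frac{y^2}{2}=1 .
\end{equation}
For $n=3$ this is the Michelson equation, which has a compact invariant set of
positive entropy \cite{wilczak}, and hence a hyperbolic horseshoe
\cite{katok,lian}. For $n>3$ and small $\epsilon>0$ there is an attracting slow
manifold on which the flow is $C^1$-close to Michelson's \cite{fenichel}, and
the horseshoe persists. So for each $n\geq3$ some equation
$y^{(n)}=c_0+\sum_{k=1}^{n-1}c_ky^{(k)}+c_ny^2$ has an ergodic measure with
$h>0$. Now rescale it, as one does to unfold a nilpotent singularity
\cite{ibanez}, by putting $Y(t)=\alpha^ny(\alpha t)$:
\begin{equation}
Y^{(n)}=\alpha^{2n}c_0+\sum_{k=1}^{n-1}\alpha^{n-k}c_kY^{(k)}+c_nY^2 .
\label{nil}\end{equation}
The coefficients stay bounded as $\alpha\to0$. The entropy and the Lyapunov
exponents are proportional to $\alpha$, the speed of the point
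$(Y,\dots,Y^{(n-1)})$ is $O(\alpha^{n+1})$, and the curvature of the graph of
$Y$ is $O(\alpha^{n+2})$. If $m$ is the number of nonnegative exponents,
$\Theta_m$ is positive and independent of $\alpha$, although
$R_{nl}\to\infty$. A measure of stiffness that is to control thickness must
therefore involve the size of the vector field.

The second example shows that finitely many derivatives do not suffice to
measure this size. It uses small rapid oscillations in the manner of
Misiurewicz \cite{misiurewicz}. Fix an integer $r\geq2$, let $T$ be large, and
put $k=e^{T/r}$. Let $z$ be a phase, taken modulo 4, with $z'=1/T$. Let
$g(z)\geq0$ be smooth, of period one and mean one, and zero near the integers.
On the four successive unit intervals of $z$, set $(x',y')$ equal to $g(z)$
times
\begin{equation}
(0,-y),\quad (0,\,4T^{-2}e^{-T}\sin kx),\quad (0,y),\quad
\frac{\pi}{2T}(y,-x).
\end{equation}
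On any bounded region, this field and its first $r$ derivatives are bounded
independently of $T$. The return map
$(x,y)\mapsto(y+4T^{-1}\sin kx,\,-x)$ preserves area. For each sequence of
integers with $|p_j|\leq k/(7T)$, the contraction principle gives a unique
solution of
\begin{equation}
kx_j=2\pi p_j+\arcsin\frac{T(x_{j+1}+x_{j-1})}{4},\qquad |x_j|\leq\frac1T,
\end{equation}
and $(x_j,-x_{j-1})$ is an orbit. These orbits form a full shift. Its measure
of maximal entropy has entropy $\ln(k/T)+O(1)$ per return, while the derivative
of the return map has norm $O(k/T)$. Since $h\leq\lambda_1=-\lambda_3$, all of
$h$, $\lambda_1$ and $|\lambda_3|$ tend to $1/(4r)$. Speed and curvature on
this chaotic set are $O(1/T)$. The chaos is thus as stiff as we please, and yet
$\Theta_2\to1$.

Let us therefore consider a real-analytic system $x'=f(x)$ in $n$ dimensions,
with flow $\phi_t$ and a compact invariant set $K$. Some coordinates may be
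angles, in which case we work with lifted trajectories. Choose a length $\ell$
and a rate $L$ such that $f$ is holomorphic, with
\begin{equation}
|f|\leq L\ell,
\end{equation}
at all points of ${\mathbb C}^n$ within a distance $2\ell$ of $K$. For
polynomial fields of given degree on a given bounded region, we may take
$\ell=1$ and $L$ proportional to the largest coefficient. Whereas $L$ is the
rate at which the equations allow the solution to vary, the rate at which it
does vary is
\begin{equation}
v=\langle|x'|\rangle/\ell,
\end{equation}
the brackets denoting the average in an invariant probability measure on $K$.
For an ergodic measure with $\lambda_{m+1}<0$, I define the stiffness beyond
the first $m$ directions to be
\begin{equation}
S_m=\frac{|\lambda_{m+1}|}{(L^nv)^{1/(n+1)}}.
\end{equation}
The main result is the following.
{\em There is a constant $C$, depending only on $n$, such that every invariant
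probability measure on $K$ satisfies
\begin{equation}
h\leq C\,(L^nv)^{1/(n+1)},
\label{main}\end{equation}
and every ergodic one with $\lambda_{m+1}<0$ satisfies
\begin{equation}
D-m\leq\Theta_m\leq\frac{C}{S_m}.
\label{thin}\end{equation}
For $n\geq3$, the bounds on $h$ and on $\Theta_m$ both become false if
$(L^nv)^{1/(n+1)}$ is replaced by $L^{1-p}v^p$ with any $p>1/(n+1)$.}

Equation~(\ref{thin}) follows from Eqs.~(\ref{thick}) and (\ref{main}). The
last assertion follows from Eq.~(\ref{nil}), where $L$ is fixed and
$v=O(\alpha^{n+1})$; indeed that family attains both bounds up to a constant
factor. It remains to prove Eq.~(\ref{main}).

I shall cut each trajectory into intervals of time on which the equation is
nearly linear, using a dyadic partition like that of Birman and Solomyak
\cite{birman}. On each interval the neighbouring solutions are labelled by
boundary values, as in Shilnikov's method \cite{shilnikov}. Distinguishable
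trajectories are then counted by Gromov's device of estimating the volume of
the complex manifold of orbits \cite{gromov}. The essential point is that an
interval that stretches by $e^\beta$ contributes entropy of order only
$\ln\beta$.

From now on $C$ denotes various constants depending only on $n$. Put
$\theta=1/(200n)$, and let $0<c<1/(6n)$ be a constant, depending only on $n$,
that will be fixed in (A) and (B) below. The two sides of Eq.~(\ref{main})
scale alike under a change of units, so we may take $\ell=1$ and
$L=\theta c/3$. By Cauchy's estimates, $Df$ and $D^2f$ then have norm at most
one within unit distance of $K$. Time is always real, but solutions may take
complex values. I write $\|z\|_J$ for the maximum of the Euclidean norm
$|z(t)|$ on an interval $J$. The open unit polydisc of ${\mathbb C}^n$ is
$\Delta$, and for its points $|\zeta|$ means $\max_i|\zeta_i|$.

Take a trajectory $x(t)$ in $K$, and let $s(J)=\int_J|x'|\,dt$. A dyadic
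interval is one of the form $I=[kT,(k+1)T]$, with $k$ an integer and
$T=1,2,4,\dots$, and $3I$ is the concentric interval of length $3T$. Let $a$ be
the largest absolute value of the real part of an eigenvalue of $Df(x(t))$ for
$t\in3I$, and let $A$ be a value of $Df(x(t))$ at which it is attained. Define
a power of two $b$ and a length $\delta$ by
\begin{equation}
b\leq1+aT<2b,\qquad \delta=c\,b\,T^{-n}.
\end{equation}
Then $1\leq b\leq2T$ and $\delta\leq2c$. I call $I$ {\it quiet} if
\begin{equation}
s(3I)\leq\theta\delta .
\end{equation}
By the choice of $L$, every dyadic interval of unit length is quiet. If $I$ is
quiet, $Df(x(t))$ lies within $\delta$ of $A$ throughout $3I$. We need three
auxiliary results, of which the first provides coordinates for the solutions
near $x$.

{\em (A) Let $I$ be quiet, let $J\subset3I$ be an interval, and let
$0<\rho\leq3n\delta$. There is a holomorphic map $Z$ from $\Delta$ to the
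solutions on $J$, with $Z(0)=x$ and
\begin{equation}
\frac{\rho}{3n}|\zeta-\tilde\zeta|\leq\|Z(\zeta)-Z(\tilde\zeta)\|_J
\leq\rho|\zeta-\tilde\zeta| .
\label{chart}\end{equation}
Every solution $y$ with $\|y-x\|_J<\rho/(3n)$ equals $Z(\zeta)$ for a $\zeta$
that depends holomorphically on $y$.} I call $Z$ a chart of radius $\rho$.

To construct it, first solve the scalar equation $z'=\alpha z+g$ on $J$,
starting from zero at the left end if ${\rm Re}\,\alpha\leq0$ and at the right
end otherwise. The solution operator has norm at most
$\min(|J|,1/|{\rm Re}\,\alpha|)$. This is at most $3T$ for each eigenvalue of
$A$, and at most $4T/b$ for one with $|{\rm Re}\,\alpha|=a$. Both bounds exceed
one. Put $A$ in triangular form by a unitary change of basis, and substitute
backwards. Each eigenvalue occurs at most once in each resulting product of
scalar operators, so $d/dt-A$ has a right inverse ${\mathcal R}$ on $J$ with
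\begin{equation}
\|{\mathcal R}\|\leq C_0T^n/b=C_0c/\delta,
\end{equation}
where $C_0$ depends on $n$ but not on $c$. On an interval of length at most
$2\sigma$, with $\sigma\geq1/2$, the same construction gives
$\|{\mathcal R}\|\leq C_0\sigma^n$.

Write $y=x+z$ and ${\mathcal N}(z)=f(x+z)-f(x)-Az$. Then $y$ is a solution
precisely when $\xi=z-{\mathcal R}{\mathcal N}(z)$ solves $\xi'=A\xi$. On the
ball $\|z\|_J\leq\rho$ the Lipschitz constant of ${\mathcal N}$ is at most
$\delta+\rho\leq4n\delta$. That of ${\mathcal R}{\mathcal N}$ is therefore at
most $1/2$, provided that $8nC_0c\leq1$. The solutions of $\xi'=A\xi$, like any
$n$-dimensional normed space, have an Auerbach basis $e_i$, for which
$|\zeta|\leq\|\sum\zeta_ie_i\|_J\leq n|\zeta|$. For $\zeta\in\Delta$ take
$\xi=(\rho/2n)\sum\zeta_ie_i$, so that $\|\xi\|_J<\rho/2$. The equation
$z=\xi+{\mathcal R}{\mathcal N}(z)$ has a unique solution in the ball,
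holomorphic in $\zeta$, and we set $Z(\zeta)=x+z$. The distance between two
values of $z$ is between $2/3$ and $2$ times that between the values of $\xi$,
which gives Eq.~(\ref{chart}). Conversely, a solution with
$\|z\|_J<\rho/(3n)$ has $\|\xi\|_J<\rho/(2n)$, and so $|\zeta|<1$. This
proves (A).

The second result limits the stretching on a quiet interval.

{\em (B) Let $I$ be quiet, and let $y$ and $\tilde y$ be solutions that stay
within $\delta$ of $x$ on $3I$. For any interval $J\subset3I$ with $|J|\geq1$,
\begin{equation}
\|y-\tilde y\|_{3I}\leq e^{C(b+T/|J|)}\,\|y-\tilde y\|_J .
\label{stretch}\end{equation}}

The difference $z=y-\tilde y$ obeys $z'=(A+B(t))z$ with $\|B\|\leq2\delta$. Put
$\sigma=\min(|J|,T/b)$, so that $\sigma\geq1/2$ and $a\sigma\leq2$. Take
intervals $H\subset H'\subset3I$ with $|H|=\sigma$ and $|H'|\leq2\sigma$.
Tur\'an's lemma \cite{nazarov} states that a linear combination of $n$
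exponentials $e^{\alpha_it}$ has its maximum modulus on $H'$ at most
\[
e^{|H'|\max_i|{\rm Re}\,\alpha_i|}\,(C|H'|/|H|)^{n-1}
\]
times that on $H$. So solutions of $\xi'=A\xi$ satisfy
$\|\xi\|_{H'}\leq C_1\|\xi\|_H$, where $C_1$ depends on $n$ but not on $c$; the
case of repeated eigenvalues follows by continuity. On $H'$ we have
$z=\xi+{\mathcal R}Bz$ for such a $\xi$, and
$\|{\mathcal R}B\|\leq2\delta C_0\sigma^n\leq2C_0c$. Hence
\[
\|z\|_{H'}\leq C_1\|z\|_H+2C_0c\,(C_1+1)\|z\|_{H'} .
\]
We fix $c$ so small that also $4C_0c(C_1+1)\leq1$, and obtain
$\|z\|_{H'}\leq2C_1\|z\|_H$. Starting inside $J$, we reach any point of $3I$ in
at most $3T/\sigma\leq3(b+T/|J|)$ such steps. This proves (B).

The third result is the one that trades $e^\beta$ for a power of $\beta$. It
concerns plurisubharmonic (psh) functions, those that are subharmonic on every
complex line; all those used here are continuous. Sums, maxima and holomorphic
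substitutions preserve this class, and a continuous function that is psh off a
proper analytic subset is psh everywhere \cite{demailly}.

{\em (C) Let $\Psi:\Delta\to\Delta$ be holomorphic, with
$|\Psi(\zeta)-\Psi(\tilde\zeta)|\geq e^{-\beta}|\zeta-\tilde\zeta|$ for some
$\beta\geq1$. If $u$ is psh on $\Delta$ and $0\leq u\leq M$, there is a psh
function $\hat u$ on $\Delta$, with $0\leq\hat u\leq C\beta^nM$, such that
$\hat u\circ\Psi-u$ is psh on $\Delta/16$.}

The idea is to perturb $\Psi$ into a proper map, and then to sum over
preimages, as is done for polynomial-like maps \cite{dinh}. Let $k$ be the
least integer with $2^{-k}\leq e^{-\beta}/100$, so that $2\leq k\leq C\beta$,
and put
\begin{equation}
P(\zeta)=\Psi(\zeta)+\bigl((2\zeta_1)^k,\dots,(2\zeta_n)^k\bigr).
\label{proper}\end{equation}
The map $\Psi$ is biholomorphic onto its image, and the boundary of
$\Psi(\Delta/2)$ is at least $e^{-\beta}/4$ from $\Psi(\Delta/4)$. Since
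$|P-\Psi|\leq2^{-k}$ on $\Delta/4$, the map $\chi=\Psi^{-1}\circ P$ is
holomorphic there, and $|\chi(\zeta)-\zeta|\leq1/100$. By Cauchy's estimate,
$\chi(\zeta)-\zeta$ has Lipschitz constant at most $8/100$ on the closure of
$\Delta/8$. The contraction principle then gives a holomorphic map
$\tilde\chi:\Delta/16\to\Delta/8$ with $\chi(\tilde\chi(\zeta))=\zeta$, and so
$P\circ\tilde\chi=\Psi$. Define
\[
U=\max\bigl(u\circ\chi,\;M(16|\zeta|-2)\bigr)
\]
on $\Delta/4$, and $U=M(16|\zeta|-2)$ on the rest of $\Delta$. The two formulae
agree for $3/16\leq|\zeta|<1/4$, so $U$ is psh. Moreover $0\leq U\leq14M$, and
$U=u\circ\chi$ on $\Delta/8$.

For $w\in\Delta$ and $|\zeta|\geq3/4$, the last term of Eq.~(\ref{proper}) has
norm greater than 2, while $|\Psi(\zeta)-w|<2$. By Rouch\'e's theorem
\cite{chirka}, $P(\zeta)=w$ has exactly $k^n$ solutions, counted with
multiplicity, and they all satisfy $|\zeta|<3/4$. Thus $P$ is a branched
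covering over $\Delta$, and
\[
\hat u(w)=\sum_{P(\zeta)=w}U(\zeta)
\]
is continuous and lies between $0$ and $14k^nM$. It is psh off the critical
values of $P$, and hence everywhere. When $w=\Psi(\zeta)$ with
$\zeta\in\Delta/16$, one term of the sum is $U(\tilde\chi(\zeta))=u(\zeta)$.
The other terms add up to a psh function of $\zeta$, for the same reason as
before. This proves (C).

We can now count the quiet intervals. Suppose first that we have a measure on
$K$ that is invariant and ergodic for the map $\phi_1$, and let $v$ be the mean
of $s([0,1])$. Fix a large power of two $T_0$, and let $\tau$ be a multiple of
$T_0$. By Markov's inequality, the trajectories with
\begin{equation}
s([-T_0,\tau+T_0])\leq6v\tau
\label{typical}\end{equation}
have measure at least $1/2$. For each of them, divide $[0,\tau]$ into intervals
of length $T_0$, and bisect repeatedly every interval that is not quiet. We
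arrive at consecutive quiet intervals $I_j=[t_j,t_{j+1}]$, $1\leq j\leq N$,
with parameters $T_j$, $b_j$ and $\delta_j$. To this partition I assign the
weight
\begin{equation}
W=\sum_{j=1}^N(1+\log_2b_j).
\end{equation}
If $T_j<T_0$, then $I_j$ is half of an interval $I_j^*$ that is not quiet, and
whose value of $b$ is at least $b_j$. Hence $b_j\leq CT_j^n\,s(3I_j^*)$. As $I$
runs over all $\tau/T$ dyadic intervals of length $T<T_0$ in $[0,\tau]$, the
numbers $s(3I^*)$ add up to at most $36v\tau$. Using
$1+\log_2b\leq2\log_2(1+b)$ and the concavity of the logarithm, we find
\begin{align}
\frac W\tau&\leq\sum_{T=1,2,4,\dots}\frac2T\log_2\bigl(1+CvT^{n+1}\bigr)
+\frac{2+\log_2T_0}{T_0}\nonumber\\
&\leq Cv^{1/(n+1)}+\frac{2+\log_2T_0}{T_0},
\label{weight}\end{align}
because the terms of the series decay geometrically on both sides of
$T=v^{-1/(n+1)}$. Let $W_0$ be $\tau$ times the last expression.

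The $I_j$ are the leaves of a row of binary trees with fewer than $2N$ vertices
in all. In visiting the leaves in order we cross each edge at most twice, so
\begin{equation}
\sum_j\Bigl|\log_2\frac{T_{j+1}}{T_j}\Bigr|\leq4W,\qquad
\sum_j\Bigl|\log_2\frac{\delta_{j+1}}{\delta_j}\Bigr|\leq(4n+2)W .
\label{var}\end{equation}
The {\it itinerary} of the trajectory consists of the partition, the numbers
$b_j$, and for each $j$ the cube containing $x(t_j)$ in a fixed grid of cubes
of diameter $\theta\delta_j$. One bit per vertex specifies the trees, so there
are at most $2^{2W_0+1}$ partitions. There are at most $2^{W_0}$ sequences of
positive integers $1+\log_2b_j$ with sum at most $W_0$. The number of choices
for the first cube is bounded in terms of $K$ and $T_0$. Since
$|x(t_{j+1})-x(t_j)|\leq\theta\delta_j$, each cube leaves at most
$C(1+\delta_j/\delta_{j+1})^n$ choices for the next. By Eq.~(\ref{var}), the
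number of itineraries is at most $e^{CW_0}$ times a factor independent of
$\tau$.

Next we count the trajectories that share one itinerary. Choose one of them,
$x$; the others stay within $3\theta\delta_j$ of it on $3I_j$. Let $Z_j$ be a
chart about $x$ on $3I_j$ of radius $\delta_j$. The shorter of $I_j$ and
$I_{j+1}$ lies in both $3I_j$ and $3I_{j+1}$, so by (A) it carries a chart
$Y_j$ of radius $3n\max(\delta_j,\delta_{j+1})$. Restricting solutions to this
interval gives holomorphic maps
\[
\Phi_j=Y_j^{-1}\circ Z_j,\qquad\Psi_j=Y_j^{-1}\circ Z_{j+1}
\]
of $\Delta$ into itself. By Eqs.~(\ref{chart}) and (\ref{stretch}), $\Psi_j$
satisfies the hypothesis of (C) with
\[
\beta_j=C\,(b_{j+1}+T_{j+1}/T_j+\delta_j/\delta_{j+1}).
\]
Let $q_j(\zeta)$ be the sum of $|Z_j(\zeta)(t)-x(t)|^2$ over the integers
$t_j\leq t<t_{j+1}$. This function is psh and at most $T_j$. Working backwards,
define
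\begin{equation}
u_N=q_N,\qquad u_j=q_j+\hat u_{j+1}\circ\Phi_j,
\end{equation}
where $\hat u_{j+1}$ is obtained by applying (C) to $u_{j+1}$ and $\Psi_j$.
Then Eq.~(\ref{var}) gives
\begin{equation}
0\leq u_1\leq\tau\prod_{j<N}C\beta_j^n\leq\tau e^{CW_0}.
\label{potential}\end{equation}

Let $G$ be the set of complex solutions $y$ with
$\|y-x\|_{3I_j}<\delta_j/(48n)$ for all $j$. Through $y(0)$ we may regard $G$
as an open subset of ${\mathbb C}^n$. On it we have injective holomorphic
coordinates $\zeta_j=Z_j^{-1}(y)\in\Delta/16$, which satisfy
$\Phi_j(\zeta_j)=\Psi_j(\zeta_{j+1})$. By (C), each function
$u_j(\zeta_j)-q_j(\zeta_j)-u_{j+1}(\zeta_{j+1})$ is psh on $G$. Adding these,
we see that $u_1(\zeta_1)-q$ is psh on $G$, where
\[
q=\sum_{t=0}^{\tau-1}|y(t)-x(t)|^2 .
\]
The points $(y(0),\dots,y(\tau-1))$ with $y\in G$ form a manifold
$\Gamma\subset{\mathbb C}^{n\tau}$ of complex dimension $n$, whose volume is a
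constant times $\int_G(dd^cq)^n$. For smooth $q$, the Monge--Amp\`ere measure
$(dd^cq)^n$ has density proportional to the determinant of the complex Hessian.
This measure is defined for all continuous psh functions, and can only increase
when another such function is added. It also obeys the
Chern--Levine--Nirenberg inequality
$\int_{\Delta/16}(dd^cu)^n\leq C\sup_\Delta|u|^n$ \cite{demailly}. With
Eq.~(\ref{potential}), these facts give
\begin{equation}
{\rm vol}\,\Gamma\leq C\int_{\Delta/16}(dd^cu_1)^n\leq C\tau^ne^{CW_0}.
\label{volume}\end{equation}

Take $\varepsilon>0$ with $\varepsilon e^{T_0+1}<\theta cT_0^{-n}$, and let $y$
be a trajectory with our itinerary. In the Euclidean ball of radius
$\varepsilon$ about $(y(0),\dots,y(\tau-1))$, the equations
$p_{t+1}=\phi_1(p_t)$ define a closed complex submanifold of dimension $n$. By
Gronwall's inequality its points represent solutions within $\theta\delta_j$ of
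$y$ on every $3I_j$. As $4\theta<1/(48n)$, it is contained in $\Gamma$.
Lelong's inequality \cite{demailly,chirka} says that such a submanifold through
the centre of the ball has volume at least $\pi^n\varepsilon^{2n}/n!$, whatever
the dimension of the ambient space. Call two trajectories separated if they are
more than $2\varepsilon$ apart at some integer time in $[0,\tau)$. Separated
trajectories give disjoint balls, so by Eq.~(\ref{volume}) one itinerary admits
at most $C\varepsilon^{-2n}\tau^ne^{CW_0}$ mutually separated trajectories.

Now multiply by the number of itineraries. A maximal separated family among the
trajectories obeying Eq.~(\ref{typical}) has at most $\tau^ne^{CW_0}$ members,
up to a factor independent of $\tau$, and it shadows a set of measure at least
$1/2$ to within $2\varepsilon$. By Katok's formula \cite{katok}, $h$ is the
limit as $\varepsilon\to0$ of the lower exponential growth rate of the least
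number of orbits that do this. Letting $\tau\to\infty$, then $\varepsilon\to0$,
and finally $T_0\to\infty$ in Eq.~(\ref{weight}), we obtain
$h\leq Cv^{1/(n+1)}$. For an arbitrary invariant measure of the flow, $h$ and
$v$ are the averages of their values on the ergodic components for $\phi_1$,
and $v^{1/(n+1)}$ is concave. This completes the proof of Eq.~(\ref{main}).

What does the inequality tell us about attractors? For an SRB measure, $h$ is
the sum of the positive Lyapunov exponents. So Eq.~(\ref{main}) supplies the
bound on $\lambda_1$ that was missing from Eq.~(\ref{ky}):
\begin{equation}
\lambda_1\leq CL^{3/4}v^{1/4},\qquad D_{KY}\leq2+C/S_2 .
\end{equation}
We can also bound the dimension of $K$ as a set. The local Lyapunov exponent
$\gamma_{m+1}(\tau,x)$ is $1/\tau$ times the logarithm of the $(m+1)$th largest
singular value of $D\phi_\tau(x)$.
{\em If $\gamma_{m+1}\leq-\Lambda<0$ throughout $K$ for all large $\tau$, and
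$v\leq v_{\max}$ for all invariant measures on $K$, then the upper capacity
dimension of $K$ is at most
\begin{equation}
m+C\,(L^nv_{\max})^{1/(n+1)}/\Lambda .
\label{capacity}\end{equation}}

To see this we combine Eq.~(\ref{main}) with two theorems of Yomdin. Let $h_K$
be the topological entropy of $K$, and fix $r\geq2$ and $\eta>0$. By the first
theorem \cite{yomdin1,buzzi}, for large integers $\tau$ the set $K$ is covered
by the images of at most $e^{(h_K+\eta)\tau}$ maps $\psi$ of the unit $n$-cube,
such that the derivatives of orders $1$ to $r$ of $\psi$ and of
$\phi_\tau\circ\psi$ are bounded by one. On $\psi^{-1}(K)$, the $(m+1)$th
singular value of $D(\phi_\tau\circ\psi)$ is at most
$\varepsilon=e^{-\Lambda\tau}$. By the second, the quantitative Sard theorem
\cite{yomdin2}, a map with these derivative bounds sends such a set into the
union of $O(\varepsilon^{-m-n/r})$ balls of radius $\varepsilon$. As
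$K=\phi_\tau(K)$, its capacity dimension is at most
$m+n/r+(h_K+\eta)/\Lambda$. We let $r\to\infty$ and $\eta\to0$. Since $h_K$ is
the supremum of $h$ over invariant measures, Eq.~(\ref{capacity}) follows.

We may now return to curvature. Let $\kappa$ be the sum over the coordinates of
the mean curvatures $\langle|x_i''|(1+x_i'^2)^{-3/2}\rangle$ of their graphs.
For any point $p\in K$, the time derivative of
$(x_i-p_i)x_i'/\sqrt{1+x_i'^2}$ has mean zero. Since
$|x_i'|\leq1+x_i'^2/\sqrt{1+x_i'^2}$, it follows that
\begin{equation}
\langle|x'|\rangle\leq n+\kappa\,{\rm diam}\,K .
\end{equation}
(A forcing phase merely adds its constant speed.) Consider a family of systems
with $\ell$ fixed, ${\rm diam}\,K$ and any forcing frequency bounded, and
$|\lambda_{m+1}|$ at least a fixed fraction of $L$. The last condition says
that the large terms in the equations do produce contraction, and it is the one
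that Eq.~(\ref{nil}) violates. For such a family Eq.~(\ref{thin}) gives
\begin{equation}
D\leq m+{\rm const}\times
\Bigl(\frac{1+\kappa}{|\lambda_{m+1}|}\Bigr)^{1/(n+1)} .
\end{equation}
With $n=3$ and $m=2$ this is Cartwright's proposal, with a fourth-root law. I
do not know whether the power remains optimal within this narrower class.

The mean speed can often be estimated without solving the equations. Consider
\begin{equation}
\epsilon x'=-\nabla_xV(x,y),\qquad y'=g(x,y),
\end{equation}
with $V$ and $g$ analytic, any numbers of fast and slow variables adding up to
$n$, and $K$ in a fixed compact region. Here $L=O(1/\epsilon)$. Averaging
$dV/dt=-\epsilon|x'|^2+\nabla_yV\cdot g$ gives $v=O(\epsilon^{-1/2})$. The
directions that contract at a rate of order $1/\epsilon$ therefore have total
thickness $O(\epsilon^{1/(2n+2)})$, however degenerate the folds of the slow
manifold may be.

Lastly, take the forced van der Pol equation
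$y''-\mu(1-y^2)y'+y=A_0\cos\omega t$ discussed in Ref.~\cite{cartwright}, in
the form
\begin{equation}
y'=\mu\Bigl(w+y-\frac{y^3}{3}\Bigr),\quad
w'=\frac{A_0\cos z-y}{\mu},\quad z'=\omega .
\end{equation}
Fix $A_0$ and $\omega$, and consider ergodic measures with $(y,w)$ in a fixed
bounded region, so that $L=O(\mu)$. Multiplying the second-order equation by
$y$ and averaging gives
$\langle y'^2\rangle=\langle y^2\rangle-A_0\langle y\cos z\rangle$, whence
$v=O(1)$. The exponents add up to $-\mu(\langle y^2\rangle-1)$, so a measure
with $h>0$ has $|\lambda_3|\geq\mu(\langle y^2\rangle-1)$. Any chaotic motion
for which $\langle y^2\rangle$ exceeds one by a fixed amount, as it does in a
relaxation oscillation, thus has dimension at most $2+O(\mu^{-1/4})$. In these
last two examples I have used nothing about the motion beyond one averaged
identity for its speed, and I do not claim that the resulting powers are the
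best for these particular equations.

\begin{thebibliography}{99}

\bibitem{lambert} J. D. Lambert, {\it Numerical Methods for Ordinary
Differential Systems} (Wiley, 1991).

\bibitem{cartwright} J. H. E. Cartwright, Nonlinear stiffness, Lyapunov
exponents, and attractor dimension, Phys. Lett. A 264 (1999) 298.

\bibitem{zoto} T. Zoto and J. C. Bowman, Schur decomposition for stiff
differential equations, arXiv:2305.12488.

\bibitem{scheffel} J. Scheffel, Transforming stiffness and chaos,
arXiv:2402.17030.

\bibitem{soderlind} G. S\"oderlind, L. Jay and M. Calvo, Stiffness 1952--2012:
sixty years in search of a definition, BIT 55 (2015) 531.

\bibitem{douady} A. Douady and J. Oesterl\'e, Dimension de Hausdorff des
attracteurs, C. R. Acad. Sci. Paris A 290 (1980) 1135.

\bibitem{ledrappier} F. Ledrappier, Some relations between dimension and
Lyapounov exponents, Commun. Math. Phys. 81 (1981) 229.

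\bibitem{hunt} B. R. Hunt, Maximum local Lyapunov dimension bounds the box
dimension of chaotic attractors, Nonlinearity 9 (1996) 845.

\bibitem{kuznetsov} N. V. Kuznetsov, The Lyapunov dimension and its estimation
via the Leonov method, Phys. Lett. A 380 (2016) 2142.

\bibitem{ly} F. Ledrappier and L.-S. Young, The metric entropy of
diffeomorphisms, Part II, Ann. Math. 122 (1985) 540.

\bibitem{newhouse} S. E. Newhouse, Continuity properties of entropy,
Ann. Math. 129 (1989) 215.

\bibitem{bn} G. Binyamini and D. Novikov, Complex cellular structures,
Ann. Math. 190 (2019) 145.

\bibitem{bly} D. Burguet, G. Liao and J. Yang, Asymptotic $h$-expansiveness
rate of $C^\infty$ maps, Proc. London Math. Soc. 111 (2015) 381.

\bibitem{wilczak} D. Wilczak, Chaos in the Kuramoto--Sivashinsky equations: a
computer-assisted proof, J. Differential Equations 194 (2003) 433.

\bibitem{katok} A. Katok, Lyapunov exponents, entropy and periodic orbits for
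diffeomorphisms, Publ. Math. IH\'ES 51 (1980) 137.

\bibitem{lian} Z. Lian and L.-S. Young, Lyapunov exponents, periodic orbits,
and horseshoes for semiflows on Hilbert spaces, J. Amer. Math. Soc. 25 (2012)
637.

\bibitem{fenichel} N. Fenichel, Geometric singular perturbation theory for
ordinary differential equations, J. Differential Equations 31 (1979) 53.

\bibitem{ibanez} S. Ib\'a\~nez and J. A. Rodr\'{\i}guez, Shil'nikov
configurations in any generic unfolding of the nilpotent singularity of
codimension three on ${\mathbb R}^3$, J. Differential Equations 208 (2005) 147.

\bibitem{misiurewicz} M. Misiurewicz, Diffeomorphism without any measure with
maximal entropy, Bull. Acad. Polon. Sci. 21 (1973) 903.

\bibitem{birman} M. Sh. Birman and M. Z. Solomyak, Piecewise-polynomial
approximations of functions of the classes $W_p^\alpha$, Math. USSR Sbornik 2
(1967) 295.

\bibitem{shilnikov} L. P. Shilnikov, On a Poincar\'e--Birkhoff problem,
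Math. USSR Sbornik 3 (1967) 353.

\bibitem{gromov} M. Gromov, On the entropy of holomorphic maps,
Enseign. Math. 49 (2003) 217.

\bibitem{nazarov} F. L. Nazarov, Local estimates for exponential polynomials
and their applications to inequalities of the uncertainty principle type,
St. Petersburg Math. J. 5 (1994) 663.

\bibitem{demailly} J.-P. Demailly, {\it Complex Analytic and Differential
Geometry} (Institut Fourier, 2012), Chapters I and III.

\bibitem{dinh} T.-C. Dinh and N. Sibony, Dynamique des applications d'allure
polynomiale, J. Math. Pures Appl. 82 (2003) 367.

\bibitem{chirka} E. M. Chirka, {\it Complex Analytic Sets} (Kluwer, 1989).

\bibitem{yomdin1} Y. Yomdin, Volume growth and entropy, Israel J. Math. 57
(1987) 285.

\bibitem{buzzi} J. Buzzi, Intrinsic ergodicity of smooth interval maps,
Israel J. Math. 100 (1997) 125.

\bibitem{yomdin2} Y. Yomdin, The geometry of critical and near-critical values
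of differentiable mappings, Math. Ann. 264 (1983) 495.

\end{thebibliography}

\end{document}
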